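\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Hil}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Visibility of degenerate conductivities]{A short proof of the
visibility of degenerate conductivities in Calder\'on's inverse problem}
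\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Calder\'on's problem in a plane domain for conductivities which
may be anisotropic and need not be bounded from above or below. Astala,
Lassas and P\"aiv\"arinta proved three uniqueness theorems for such
conductivities. We give one short proof of all three.

The proof applies whenever $\exp\A(\tr\sigma+\tr\sigma^{-1})$ is
integrable for a weight $\A$ of almost linear growth. Thus the earlier
boundedness, double exponential and triple exponential conditions on the
determinant can be dropped. The main new step is an elementary weak
convergence argument, which shows that the phases of the exponentially
growing solutions tend to the isothermal coordinates.
\end{abstract}

\maketitle

\section{Introduction and main results}

A body whose conductivity is allowed to vanish or to blow up can mislead an
observer who has access only to its boundary. It can hide an object
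\cite{GLU,KSVW}, and it can imitate a cavity which is not there \cite{ALP}.
One would therefore like to know how degenerate a conductivity can be and
still be visible, that is, determined by the boundary measurements up to a
change of coordinates.

The problem of recovering $\sigma$ from the boundary voltages and currents
of the solutions of
\begin{equation}\label{cond}
\nabla\cdot\sigma\nabla u=0
\end{equation}
goes back to Calder\'on \cite{C}. For smooth scalar conductivities in
dimensions $n\ge3$ it was solved by Sylvester and Uhlmann \cite{SU}; see
\cite{CJLT} for recent work at low regularity. In the plane, Nachman
\cite{N} treated conductivities with two derivatives, Brown and Uhlmann
\cite{BU} those with one derivative, and Astala and P\"aiv\"arinta
\cite{AP} all measurable scalar conductivities bounded from above and
below. Anisotropic conductivities were reduced to scalar ones by means of
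isothermal coordinates in \cite{S,ALP05}.

Degenerate measurable conductivities were taken up by Astala, Lassas and
P\"aiv\"arinta \cite{ALP}, whose three uniqueness theorems are recalled
below. The later results of C\^arstea and Wang \cite{CW} and of Nachman,
Regev and Tataru \cite{NRT} also allow unbounded scalar conductivities, but
they require $\nabla\log\sigma\in L^2$.

The hardest step in \cite{AP} and in \cite{ALP} is to show that the phase
$\varphi(z,k)$ of the exponentially growing solution $e^{ik\varphi(z,k)}$
converges as $k\to\infty$. There one passes to the inverse map of $\varphi$
and studies a Neumann series in the Beurling operator. In the degenerate
case this is done in Orlicz spaces, using the higher integrability theorem
of \cite{AGRS}. The passage to the inverse map costs one exponential in the
hypotheses, and the reduction to the scalar case costs another.

In this paper we prove the convergence without changing variables. If $b$
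is a real function, then $\cos(\lambda b)\nabla b$ is the gradient of
$\lambda^{-1}\sin(\lambda b)$, and so it is weakly small for large
$\lambda$, however $b$ depends on $\lambda$. We show that the amount by
which $\varphi$ fails to be an isothermal coordinate is a geometric series
of terms of this kind. The device is familiar from the homogenization of
layered materials \cite{T}, but we have not seen it applied to this
problem. It treats scalar and anisotropic conductivities together, and it
needs no singular integral estimates, no higher integrability and no
approximation of $\sigma$.

The remaining steps follow earlier ideas. The $\dbar$ equation in $k$ and
the topological argument of Section \ref{sec:top} are those of \cite{AP},
and the $\dbar$ method in this problem is due to Nachman \cite{N}. We
obtain the exponentially growing solutions from a Fredholm equation which
involves only exterior data. Such equations are used for reconstruction in
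\cite{N,AP2}, and ours has the form used for Baker functions in \cite{SW}.
Here it gives at once the existence of the solutions, their smoothness in
$k$, and their determination outside the body.

No result on inverse problems is assumed. Besides classical analysis, we
use two theorems on planar maps which are also used in \cite{ALP}: the
Iwaniec--Martin theorem on the degenerate Beltrami equation, and the
Hencl--Koskela theorem on inverse maps. Both are stated where they are
needed.

The paper is organized as follows. The results are stated in the rest of
this section. Section 2 deals with the Beltrami equation and the direct
problem, and Section 3 with the exponentially growing solutions. The
convergence of the phases is shown in Section 4 and the uniqueness in
Section 5. The regularity facts needed in the last step are collected in
the Appendix.

\subsection{The measurements and the class of conductivities}

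Throughout, $\Omega\subset\C=\R^2$ is a bounded simply connected domain
with smooth boundary, and $dm$ is the Lebesgue measure. A conductivity is a
measurable function $\sigma$ on $\Omega$ whose values are almost everywhere
symmetric positive definite $2\times2$ matrices. It is isotropic if these
are multiples of the identity $I$. We measure its degeneracy by
\[
K=K_\sigma=\tr\sigma+\tr(\sigma^{-1}).
\]
The boundary data and the admissible weights are those of \cite{ALP}.

\begin{definition}
For real valued $h\in H^{1/2}(\p\Omega)$, let
\[
Q_\sigma[h]=\inf\Big\{\int_\Omega\sigma\nabla u\cdot\nabla u\,dm\ ;\
u\in W^{1,1}(\Omega;\R),\ u|_{\p\Omega}=h\Big\}\in[0,\infty].
\]
\end{definition}

A smooth strictly increasing function $\A:[1,\infty)\to[0,\infty)$ with
$\A(1)=0$ has \emph{almost linear growth} if
\begin{equation}\label{growth}
\int_1^\infty\frac{\A(t)}{t^2}\,dt=\infty\qquad\text{and}\qquad
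\lim_{t\to\infty}t\A'(t)=\infty .
\end{equation}
We write $\sigma\in\Sigma_\A(\Omega)$ if
$\int_\Omega\exp\A(K_\sigma)\,dm<\infty$. The push forward of $\sigma$ by a
map $F$ is given by
\[
(F_*\sigma)(F(z))=\frac{DF(z)\,\sigma(z)\,DF(z)^t}{\det DF(z)} .
\]

\subsection{Uniqueness results}

\begin{theorem}\label{main}
Let $\A$ satisfy \eqref{growth}, let $\sigma_1,\sigma_2\in\Sigma_\A(\Omega)$,
and assume that $Q_{\sigma_1}=Q_{\sigma_2}$. Then there is a homeomorphism
$F:\ol\Omega\to\ol\Omega$, with $F|_{\p\Omega}=\mathrm{id}$ and
$F,F^{-1}\in W^{1,1}(\Omega)$, such that
\[
\sigma_1=F_*\sigma_2\quad\text{a.e.\ in }\Omega .
\]
Both $F$ and $F^{-1}$ map null sets to null sets. If $\sigma_1$ and
$\sigma_2$ are isotropic, then $F=\mathrm{id}$ and $\sigma_1=\sigma_2$ a.e.
\end{theorem}

Theorem 1.11 of \cite{ALP} gives such a change of coordinates under the
additional assumption that the determinants of $\sigma_1$ and $\sigma_2$
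are bounded from above and below by positive constants. (We use the
numbering of the arXiv version.) Taking for $\A(t)$ a multiple of $t-1$, we
obtain the following.

\begin{corollary}\label{cor}
Assume that $Q_{\sigma_1}=Q_{\sigma_2}$, and let $c>0$.
\begin{enumerate}
\item[(i)] If $\exp(cK_{\sigma_j})\in L^1(\Omega)$ for $j=1,2$, then
$\sigma_1=F_*\sigma_2$ with $F$ as above.
\item[(ii)] If $\sigma_j=\gamma_jI$ and
$\exp(c(\gamma_j+1/\gamma_j))\in L^1(\Omega)$ for $j=1,2$, then
$\gamma_1=\gamma_2$ a.e.
\end{enumerate}
\end{corollary}

Part (i) contains Theorem 1.8 of \cite{ALP}, which requires $c>1$ and a
triple exponential integrability condition on the determinants. Part (ii)
contains Theorem 1.9 of \cite{ALP}, which requires the integrability of
$\exp\exp(c(\gamma_j+1/\gamma_j))$.

The counterexamples of \cite{ALP} are not reproved here. By Theorem 1.7 of
that paper, if the integral in \eqref{growth} converges, then some
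anisotropic conductivity with $\exp\A(K_\sigma)\in L^1$ gives the same
measurements as a disc with an insulating hole. Theorem \ref{main} thus
reaches the borderline found there, with no restriction on the determinant.

\section{The Beltrami equation and the direct problem}

In Sections 2--4 we fix $\A$ satisfying \eqref{growth} and
$\sigma\in\Sigma_\A(\Omega)$. Let $B(r)$ be the disc of radius $r$ centred
at the origin. After a dilation we may assume that
$\ol\Omega\subset\D=B(1)$. We set $\sigma=I$ outside $\Omega$.

By \eqref{growth} we have $\A(t)\ge\log t$ for large $t$, and hence
$K\in L^1_{loc}(\C)$. Diagonalizing $\sigma$ shows that
\begin{equation}\label{ell}
|\xi|^2+|\sigma\xi|^2\le K\,\sigma\xi\cdot\xi,\qquad \xi\in\R^2 .
\end{equation}
We denote $L^2_K(E)=L^2(E,K^{-1}dm)$. By the Schwarz inequality,
\begin{equation}\label{CS}
\int_E|V|\,dm\le\Big(\int_EK\,dm\Big)^{1/2}\|V\|_{L^2_K(E)} .
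\end{equation}
For an open set $U$, let $\W(U)$ consist of the functions
$f\in W^{1,1}_{loc}(U)$ such that $Df\in L^2_K(E)$ for all compact
$E\subset U$. Here and below $|Df|$ is the operator norm and $J_f=\det Df$.

\subsection{Principal maps}

We call a measurable function $\mu:\C\to\C$ \emph{admissible} if it
vanishes outside $\Omega$ and $|\mu|\le(K-1)/(K+1)$. Let $P(t)=t^2$ for
$0\le t<1$ and $P(t)=t^2/\A^{-1}(\log t^2)$ for $t\ge1$. The following
result is due to Iwaniec and Martin; see \cite[Thm.\ 20.5.2]{AIM}.

\begin{theorem}\label{IM}
Let $\mu$ be admissible. Then the equation $\dbar\varphi=\mu\,\p\varphi$
has a unique homeomorphic solution $\varphi:\C\to\C$ such that
$\varphi\in W^{1,1}_{loc}(\C)$, $P(|D\varphi|)\in L^1_{loc}(\C)$, and
$\varphi(z)=z+O(1/z)$ as $z\to\infty$. If $f\in W^{1,1}_{loc}(U)$ solves
the same equation in a domain $U$ and $P(|Df|)\in L^1_{loc}(U)$, then
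$f=H\circ\varphi$ with $H$ holomorphic in $\varphi(U)$.
\end{theorem}

The factorization applies to every solution $f\in\W(U)$. Indeed, by
considering separately the cases $t^2\le e^{\A(K)}$ and $t^2>e^{\A(K)}$ we
see that $P(t)\le e^{\A(K)}+t^2/K$. The function $P$ will not be needed
again.

The maps $\varphi$ given by Theorem \ref{IM} will be called \emph{principal
maps}. They satisfy $|D\varphi|^2\le KJ_\varphi$. Like all planar
$W^{1,1}_{loc}$ homeomorphisms, they are differentiable almost everywhere
and obey the area inequality
$\int_E(h\circ\varphi)|J_\varphi|\,dm\le\int_{\varphi(E)}h\,dm$ for Borel
functions $h\ge0$; see \cite[Sec.\ 3.3]{AIM}. Hence
\begin{equation}\label{area}
\int_E(h\circ\varphi)\,\frac{|D\varphi|^2}K\,dm\le\int_{\varphi(E)}h\,dm .
\end{equation}
Moreover, $\varphi$ is univalent in $|z|>1$, so by the classical area
theorem its Laurent coefficients have modulus at most one. This gives the
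first of the bounds
\begin{equation}\label{bounds}
\begin{gathered}
|\varphi(z)-z|\le\frac1{|z|-1}\quad\text{for }|z|>1,\\
\varphi(B(R))\subset B(R+1),\qquad
\|D\varphi\|^2_{L^2_K(B(R))}\le\pi(R+1)^2\quad\text{for }R\ge2 .
\end{gathered}
\end{equation}
The second follows since $\varphi$ is open, and the third from
\eqref{area}.

Let $*$ denote the rotation of $\R^2$ by the angle $\pi/2$, and put
\[
\gamma=\sqrt{\det\sigma},\qquad \Theta=\gamma^{-1}*\sigma .
\]
Then $\Theta^2=-I$, $K^{-1}\le\gamma\le K$ and $|\Theta|\le K$. The system
\begin{equation}\label{iso}
\nabla\im\Phi=\Theta\,\nabla\re\Phi
\end{equation}
is equivalent to the Beltrami equation $\dbar\Phi=\hat\mu\,\p\Phi$ with
\[
\hat\mu=\frac{\sigma^{22}-\sigma^{11}-2i\sigma^{12}}{\tr\sigma+2\gamma},
\qquad \frac{1+|\hat\mu|}{1-|\hat\mu|}=|\Theta| .
\]
Thus $\hat\mu$ is admissible. Its principal map, denoted from now on by
$\Phi$, gives the \emph{isothermal coordinates} of $\sigma$. It follows
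from \eqref{iso} that
\begin{equation}\label{isopush}
D\Phi\,\sigma\,D\Phi^t=\gamma J_\Phi I .
\end{equation}
If $\sigma$ is isotropic, then $\hat\mu=0$ and $\Phi=\mathrm{id}$.

We say that $f=u+iv\in W^{1,1}_{loc}(U)$ is \emph{$\sigma$-analytic} in $U$
if
\begin{equation}\label{CR}
\nabla v=*\,\sigma\nabla u\qquad\text{and}\qquad
\sigma\nabla u\cdot\nabla u\in L^1_{loc}(U).
\end{equation}
This means that $u$ solves \eqref{cond} with locally finite energy and that
$v$ is its conjugate. The $\sigma$-analytic functions form a real vector
space.

\begin{lemma}\label{Liouville}
Let $f$ be $\sigma$-analytic in a domain $U$.
\begin{enumerate}
\item[(i)] We have $f=H\circ\varphi$, where $\varphi$ is a principal map
and $H$ is holomorphic. In particular, $f$ is continuous and $|f|$ obeys
the maximum principle.
\item[(ii)] If $U=\C$ and $e^{-ikz}f(z)\to\alpha$ as $z\to\infty$, where
$k,\alpha\in\C$, then $f=\alpha e^{ik\varphi}$.
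\end{enumerate}
\end{lemma}

\begin{proof}
We have $J_f=\sigma\nabla u\cdot\nabla u$, and so $|Df|^2\le KJ_f$ by
\eqref{ell}. Thus $f\in\W(U)$. The function $\mu=\dbar f/\p f$, taken to be
zero where $\p f=0$ and outside $U$, is admissible, and (i) follows from
Theorem \ref{IM}. In (ii), the entire function $e^{-ik\zeta}H(\zeta)$ tends
to $\alpha$ at infinity, because $\varphi(z)-z\to0$. It is therefore
constant.
\end{proof}

\subsection{The direct problem}

Let $X$ be the space of functions which are continuous in $\ol{B(2)}$ and
holomorphic in $B(2)$, regarded as a real Banach space with the supremum
norm. We associate to each incident field $g\in X$ a scattered field $Sg$.
This is the only place where $Q_\sigma$ enters the proof.

\begin{proposition}\label{direct}
There is a bounded real linear operator $S=S_\sigma$ from $X$ to the
bounded continuous functions on $\C$ with the following properties.
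\begin{enumerate}
\item[(i)] The function $Sg$ is holomorphic outside $\ol\Omega$ and
vanishes at infinity. The function $g+Sg$ is $\sigma$-analytic in $B(2)$,
and in $\C$ if $g$ is entire.
\item[(ii)] If $Q_{\sigma_1}=Q_{\sigma_2}$, then
$S_{\sigma_1}g=S_{\sigma_2}g$ in $\C\setminus\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Hil_\sigma$ be the space of real functions $w\in W^{1,1}_{loc}(\C)$,
modulo constants, with
$\|w\|_\sigma^2=\int_\C\sigma\nabla w\cdot\nabla w\,dm<\infty$. By
\eqref{ell}, \eqref{CS} and the Poincar\'e inequality, it is a Hilbert
space. It contains $C_0^\infty(\C)$. Put $g_0=\re g$ and
\[
\E_\sigma(w)=\int_\Omega\sigma\nabla(g_0+w)\cdot\nabla(g_0+w)\,dm
-2\int_{\p\Omega}w\,\p_ng_0\,ds+\int_{\C\setminus\Omega}|\nabla w|^2\,dm ,
\]
where $n$ is the outer normal. Since $g_0$ is harmonic, Green's formula
gives
\[
\E_\sigma(w)=\|w\|_\sigma^2
+2\int_\Omega(\sigma-I)\nabla g_0\cdot\nabla w\,dm+\E_\sigma(0).
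\]
By \eqref{ell} and \eqref{CS}, the middle term is bounded by
$C\|g\|_X\|w\|_\sigma$. Hence $\E_\sigma$ has a unique minimizer $w$. It
depends linearly on $g$ and satisfies $\|w\|_\sigma\le C\|g\|_X$.

The Euler equation says that the locally integrable field
$V=\sigma\nabla w+\chi_\Omega(\sigma-I)\nabla g_0$ is divergence free in
$\C$. Thus $*V=\nabla\tilde w$ for some $\tilde w\in W^{1,1}_{loc}(\C)$.
The function $w+i\tilde w$ is holomorphic outside $\ol\Omega$ and has a
finite Dirichlet integral there, so it has a limit at infinity. Subtracting
this limit defines $Sg$. As
\[
\nabla\im(g+Sg)=*\nabla g_0+*V=*\,\sigma\nabla(g_0+w),
\]
we have (i). The bound for the Dirichlet integral in $|z|>1$ gives, by the
Laurent expansion, $|Sg|\le C\|g\|_X$ in $|z|\ge3/2$. Lemma
\ref{Liouville}(i), applied to $g+Sg$, shows that $Sg$ is continuous and
extends this bound to $B(3/2)$.

To prove (ii), let $w_j$ minimize $\E_{\sigma_j}$, and let $\e>0$. The
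trace $h$ of $g_0+w_1$ on $\p\Omega$ belongs to $H^{1/2}(\p\Omega)$, since
$\nabla w_1$ is square integrable outside $\Omega$. As
$Q_{\sigma_2}[h]=Q_{\sigma_1}[h]$, we can change $w_1$ inside $\Omega$,
keeping its trace, to obtain $w'\in\Hil_{\sigma_2}$ with
$\E_{\sigma_2}(w')\le\E_{\sigma_1}(w_1)+\e$. By symmetry, the two minima
are therefore equal, and
\[
\int_{\C\setminus\Omega}|\nabla w_1-\nabla w_2|^2\,dm
\le\|w'-w_2\|_{\sigma_2}^2=\E_{\sigma_2}(w')-\E_{\sigma_2}(w_2)\le\e .
\]
Since $\e$ is arbitrary, the holomorphic functions $S_{\sigma_1}g$ and
$S_{\sigma_2}g$ have the same derivative in the connected set
$\C\setminus\ol\Omega$. Both vanish at infinity, and (ii) follows.
\end{proof}

\section{Complex geometric optics solutions}

\subsection{Existence and the $\dbar$ equation}

\begin{theorem}\label{CGO}
For all $k,\alpha\in\C$ there is a unique $\sigma$-analytic function
$f_\alpha(\cdot,k)$ in $\C$ such that $e^{-ikz}f_\alpha(z,k)\to\alpha$ as
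$z\to\infty$. The convergence is locally uniform in $k$. We have
\[
f_\alpha=\alpha p+\ol\alpha q,
\]
where $p(z,k)$ and $q(z,k)$ are continuous in $(z,k)$ and smooth in $k$.
The functions $u_\pm=p\pm\ol q$ satisfy
\begin{equation}\label{dbark}
\dbar_ku_\pm(z,k)=\pm\tau(k)\,\ol{u_\pm(z,k)},\qquad z,k\in\C,
\end{equation}
with a continuous function $\tau$. The form $Q_\sigma$ determines $\tau$,
and it determines $f_\alpha(z,k)$ for $z\in\C\setminus\Omega$.
\end{theorem}

\begin{proof}
Uniqueness follows by applying Lemma \ref{Liouville}(ii), with $\alpha=0$,
to the difference of two solutions.

For $m\in X$, split the Laurent series of $e^{-ikz}S(e^{ikz}m)$ in $|z|>1$
as
\[
e^{-ikz}S(e^{ikz}m)=T_km+R_km,\qquad
T_km\ \text{entire},\quad R_km=O(1/z).
\]
Both parts are given by Cauchy integrals over circles. Hence $T_k$ is a
bounded real linear operator from $X$ to $C(\ol{B(r)})$ for every $r$, and
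it is smooth in $k$ in the operator norm. By Montel's theorem,
$T_k:X\to X$ is compact.

Suppose that $m\in X$ solves
\begin{equation}\label{Fred}
m+T_km=\alpha .
\end{equation}
Then $m$ and $g=e^{ikz}m$ are entire, the function $f=g+Sg$ is
$\sigma$-analytic in $\C$, and $e^{-ikz}f=\alpha+R_km$ for $|z|>1$. If
$\alpha=0$, then $f=0$ by uniqueness. In this case the entire function
$g=-Sg$ vanishes at infinity, and so $m=0$. Thus $I+T_k$ is injective, and
by the Fredholm alternative it is invertible. Solving \eqref{Fred} now
gives $f_\alpha$. It is real linear in $\alpha$, and hence of the form
$\alpha p+\ol\alpha q$.

The solution $m=(I+T_k)^{-1}\alpha=\alpha-T_km$ is a smooth function of $k$
with values in $C(\ol{B(r)})$, for every $r$. The same is then true of $g$
and $f_\alpha$. The derivatives of $f_\alpha$ with respect to $k_1=\re k$
and $k_2=\im k$ have the form $\tilde g+S\tilde g$ with $\tilde g$ entire,
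so they are $\sigma$-analytic. The Cauchy integral for $R_km$ gives an
expansion
\begin{equation}\label{expansion}
e^{-ikz}f_\alpha(z,k)=\alpha+c_\alpha(k)z^{-1}+O(z^{-2}),\qquad z\to\infty,
\end{equation}
which is locally uniform in $k$ and may be differentiated in $k_1$ and
$k_2$.

It follows from \eqref{expansion} that
\[
e^{-ikz}(\p_{k_1}f_\alpha+\p_{k_2}f_{i\alpha})
=ic_\alpha-c_{i\alpha}+O(1/z),
\]
the terms $i\alpha z$ and $-i\alpha z$ having cancelled. Since $c_\alpha$
is real linear in $\alpha$, the expression $ic_\alpha-c_{i\alpha}$ is
antilinear in $\alpha$. We write it as $2\ol{\alpha\tau(k)}$. By
uniqueness, $\p_{k_1}f_\alpha+\p_{k_2}f_{i\alpha}=f_{2\ol{\alpha\tau}}$,
that is,
\[
\alpha\,\dbar_kp+\ol\alpha\,\p_kq=\ol{\alpha\tau}\,p+\alpha\tau q
\qquad\text{for all }\alpha\in\C .
\]
Hence $\dbar_kp=\tau q$ and $\dbar_k\ol q=\tau\ol p$, which gives
\eqref{dbark}.

Finally, $T_k$ involves only the values of scattered fields outside
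$\Omega$. By Proposition \ref{direct}(ii), the form $Q_\sigma$ determines
$T_k$, and hence $m$, $g$, the values of $f_\alpha$ outside $\Omega$, and
$\tau$.
\end{proof}

\subsection{The phase functions}

For $|\alpha|=1$ and $k\ne0$, Lemma \ref{Liouville}(ii) gives
\begin{equation}\label{phase}
f_\alpha(z,k)=\alpha\,e^{ik\varphi_\alpha(z,k)},
\end{equation}
where $\varphi_\alpha(\cdot,k)$ is a principal map. For $k=0$ we have
$f_\alpha=\alpha$. The next lemma expresses $u_\pm$ in terms of the phases
$\varphi_\alpha$. It is a version of \cite[Lem.\ 4.14]{FP}, which in turn
rests on \cite[Lem.\ 8.2]{AP}.

\begin{lemma}\label{logs}
We have $u_\pm=e^{\delta_\pm}$, where $\delta_\pm(z,k)$ is continuous in
$(z,k)$ and smooth in $k$, and
\begin{enumerate}
\item[(i)] $\delta_\pm(z,0)=0$ for all $z$;
\item[(ii)] $\delta_\pm(z,k)-ikz\to0$ as $z\to\infty$, for every $k$;
\item[(iii)] for each sign, each $z$ and each $k\ne0$, there is $\alpha$
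with $|\alpha|=1$ such that $\delta_\pm(z,k)=ik\varphi_\alpha(z,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\alpha p+\ol\alpha q\ne0$ whenever $|\alpha|=1$, we have $|p|\ne|q|$
everywhere. For $k=0$ we have $p=1$ and $q=0$. By continuity, $|q|<|p|$ in
all of $\C\times\C$. Let $\log p$ be the continuous logarithm of $p$ which
vanishes for $k=0$, let $\Log$ be the principal branch, and put
\[
\delta_\pm=\log p+\Log(1\pm\ol q/p).
\]
Then (i) holds. As $z\to\infty$, we have $e^{-ikz}p\to1$ and $q/p\to0$
locally uniformly in $k$. The function $\log p-ikz$ is a continuous
logarithm of $e^{-ikz}p$ which vanishes for $k=0$, so it tends to zero.
This gives (ii).

For $|\alpha|=1$ and $k\ne0$ we have
\[
ik\varphi_\alpha=\log p+\Log(1+\ol\alpha^{\,2}q/p),
\]
since both sides are continuous logarithms of $f_\alpha(\cdot,k)/\alpha$ of
the form $ikz+o(1)$. At a given point $(z,k)$ we can choose $\alpha$ so
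that $\ol\alpha^{\,2}q=\pm\ol q$, and (iii) follows.
\end{proof}

\section{Convergence of the phase functions}

\begin{theorem}\label{asymp}
For every $z_0\in\C$ we have
\[
\lim_{k\to\infty}\ \sup_{|\alpha|=1}|\varphi_\alpha(z_0,k)-\Phi(z_0)|=0 .
\]
\end{theorem}

\begin{proof}
Let $k_n\to\infty$ and $|\alpha_n|=1$, and denote
$\varphi_n=\varphi_{\alpha_n}(\cdot,k_n)$. It is enough to show that
$\varphi_n(z_0)\to\Phi(z_0)$ along a subsequence.

\emph{Step 1. A weak limit.} By \eqref{bounds}, \eqref{CS} and Rellich's
theorem, we may assume that $\varphi_n\to\Psi$ in $L^1_{loc}(\C)$, and that
$D\varphi_n\to D\Psi$ weakly in $L^2_K(B(R))$ for every $R$. Here we use
that weak convergence in $L^2_K$ implies convergence as distributions, by
\eqref{CS}. Thus $\Psi\in\W(\C)$, and $\Psi(z)-z\to0$ at infinity by
\eqref{bounds}. We may also assume that $\omega_n=ik_n/|k_n|$ converges to
some $\omega$.

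\emph{Step 2. The limit is $\Phi$.} Write
\[
\omega_n\varphi_n=a_n+ib_n,\qquad t_n=|k_n|b_n+\arg\alpha_n,\qquad
Z_n=\nabla a_n+\Theta\nabla b_n ,
\]
with $a_n$ and $b_n$ real. The field $Z_n$ vanishes exactly where
$\varphi_n$ satisfies \eqref{iso}. We omit the index $n$ for a moment. By
\eqref{phase}, $f_\alpha=e^{|k|a}(\cos t+i\sin t)$, and so the equation
\eqref{CR} reads
\[
W=\gamma\,\Theta V,\qquad\text{where}\quad
V=\cos t\,\nabla a-\sin t\,\nabla b,\quad
W=\sin t\,\nabla a+\cos t\,\nabla b .
\]
Since $\Theta^2=-I$, we have $e^{t\Theta}=I\cos t+\Theta\sin t$, and
therefore
\begin{align*}
e^{t\Theta}(\nabla a+\Theta\nabla b)&=V+\Theta W=(1-\gamma)V,\\
e^{-t\Theta}(\nabla a-\Theta\nabla b)&=V-\Theta W=(1+\gamma)V .
\end{align*}
With $\nu=(1-\gamma)/(1+\gamma)$, this gives
$Z=\nu e^{-2t\Theta}(Z-2\Theta\nabla b)$. As $|\nu|<1$, iteration yields
the pointwise identity
\begin{equation}\label{series}
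Z_n=-2\Theta\sum_{j=1}^\infty\nu^j
\big(\cos(2jt_n)\nabla b_n-\Theta\sin(2jt_n)\nabla b_n\big).
\end{equation}

For fixed $j\ge1$, the fields
\[
\cos(2jt_n)\nabla b_n=\frac{\nabla\sin(2jt_n)}{2j|k_n|},\qquad
\sin(2jt_n)\nabla b_n=-\frac{\nabla\cos(2jt_n)}{2j|k_n|}
\]
tend to zero as distributions. They are bounded in $L^2_K(B(R))$, and hence
they tend to zero weakly in that space.

Now let $E=\{z\in B(R);\ K(z)\le N\}$. On $E$ we have $|\Theta|\le N$ and
$|\nu|\le(N-1)/(N+1)$, and $L^2_K(E)=L^2(E)$. Thus the series
\eqref{series} converges in $L^2(E)$ uniformly in $n$. Since $\nu$ and
$\Theta$ do not depend on $n$, each of its terms tends weakly to zero.
Hence $Z_n\to0$ weakly in $L^2(E)$. As $R$ and $N$ are arbitrary, we
conclude that
\[
\nabla\re(\omega\Psi)+\Theta\nabla\im(\omega\Psi)=0\quad\text{a.e.\ in }\C .
\]
So $\omega\Psi$, and with it $\Psi$, solves $\dbar\Psi=\hat\mu\,\p\Psi$. By
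Theorem \ref{IM}, $\Psi=H\circ\Phi$ with $H$ entire. As
$H(\zeta)-\zeta\to0$ at infinity, we obtain $\Psi=\Phi$ a.e.

\emph{Step 3. Convergence at $z_0$.} We use the classical oscillation
estimate on circles. Given $\e>0$, choose a disc $B$ with centre $z_0$ and
radius $r$ in which $|\Phi-\Phi(z_0)|<\e$, and put
\[
\eta_n=\max\big(|\varphi_n-\Phi(z_0)|-2\e,\,0\big).
\]
In $B$ we have $\eta_n\le|\varphi_n-\Phi|$ and
$|\nabla\eta_n|\le|D\varphi_n|$. Moreover, $\nabla\eta_n=0$ a.e.\ in $B$
outside the set $\{z\in B;\ |\varphi_n-\Phi|>\e\}$, whose measure tends to
zero. By \eqref{CS} and \eqref{bounds}, $\eta_n\to0$ in $W^{1,1}(B)$.

Since $\varphi_n$ is an open map, $\eta_n(z_0)$ is at most the maximum of
$\eta_n$ on the circle $\Gamma_\rho=\{|z-z_0|=\rho\}$. Thus for almost
every $\rho<r$,
\[
\eta_n(z_0)\le\frac1{2\pi\rho}\int_{\Gamma_\rho}\eta_n\,ds
+\int_{\Gamma_\rho}|\nabla\eta_n|\,ds .
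\]
Integration over $r/2<\rho<r$ gives $\eta_n(z_0)\to0$. Hence
$\limsup_n|\varphi_n(z_0)-\Phi(z_0)|\le2\e$, and the claim follows.
\end{proof}

Combining the theorem with Lemma \ref{logs}(iii), we see that for every
fixed $z$
\begin{equation}\label{kasymp}
\delta_\pm(z,k)=ik\Phi(z)+o(|k|)\qquad\text{as }k\to\infty .
\end{equation}

\section{Proof of the uniqueness results}

Let $\sigma_1$ and $\sigma_2$ be as in Theorem \ref{main}. We mark the
objects associated with $\sigma_j$ by the index $j$, and define the
homeomorphism
\[
F=\Phi_1^{-1}\circ\Phi_2:\C\to\C .
\]
By Theorem \ref{CGO}, the two conductivities have the same function $\tau$,
and the same solutions $f_\alpha$ in the connected set $\C\setminus\Omega$.
The phases $\varphi_\alpha$ are then also the same in this set. Theorem
\ref{asymp} gives $\Phi_1=\Phi_2$ in $\C\setminus\Omega$. Thus $F$ is the
identity in $\C\setminus\Omega$, and it maps $\ol\Omega$ onto itself.

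\subsection{Determination of the solutions inside the domain}\label{sec:top}

We need the argument principle for pseudoanalytic functions, in a form
close to \cite[Prop.\ 3.3]{AP}. The proof is the similarity principle of
Bers and Vekua \cite{V}.

\begin{lemma}\label{argument}
Let $g\in C^1(\C)$ satisfy $|\dbar g|\le c|g|$ with a continuous function
$c$. Assume that $g(k)=ak+o(|k|)$ as $k\to\infty$, where $a\ne0$. Then $g$
has exactly one zero.
\end{lemma}

\begin{proof}
For large $R$, the function $g$ has no zeros in $|k|\ge R$, and its winding
number along $|k|=R$ is one. Write $\dbar g=\beta g$ in $B(2R)$, with
$\beta$ bounded and zero outside $B(2R)$. The Cauchy transform $s$ of
$\beta$ is continuous, belongs to $W^{1,2}_{loc}$, and satisfies
$\dbar s=\beta$. Hence $e^{-s}g$ is holomorphic in $B(2R)$. It has the same
zeros and the same winding number as $g$.
\end{proof}

\begin{proposition}\label{transport}
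We have $f^{(2)}_\alpha(z,k)=f^{(1)}_\alpha(F(z),k)$ for all
$z,k,\alpha\in\C$.
\end{proposition}

\begin{proof}
Fix a sign, a point $z$, and $k_0\ne0$. By Lemma \ref{logs}(ii), the
continuous map $w\mapsto\delta^{(1)}_\pm(w,k_0)$ has degree one at
infinity, and so it is onto. Choose $w$ so that the function
\[
g(k)=\delta^{(1)}_\pm(w,k)-\delta^{(2)}_\pm(z,k)
\]
vanishes at $k_0$. By Lemma \ref{logs}(i), it also vanishes at $0$.

Equation \eqref{dbark} says that
$\dbar_k\delta^{(j)}_\pm=\pm\tau\exp(-2i\im\delta^{(j)}_\pm)$, and hence
$|\dbar g|\le2|\tau||g|$. By \eqref{kasymp},
\[
g(k)=ik\big(\Phi_1(w)-\Phi_2(z)\big)+o(|k|).
\]
As $g$ has two distinct zeros, Lemma \ref{argument} forces
$\Phi_1(w)=\Phi_2(z)$, that is, $w=F(z)$. Thus
$u^{(2)}_\pm(z,k_0)=u^{(1)}_\pm(F(z),k_0)$ for both signs. The functions
$u_\pm$ determine $p$ and $q$, so the claim holds for $k\ne0$. For $k=0$
both sides equal $\alpha$.
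\end{proof}

\subsection{Determination of the conductivity}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reg} below, $\Phi_1^{-1}\in W^{1,2}_{loc}(\C)$, and hence
$F=\Phi_1^{-1}\circ\Phi_2\in W^{1,1}_{loc}(\C)$. The same holds for
$F^{-1}$ by symmetry. By the same lemma, $\Phi_1$, $\Phi_2$, $F$ and their
inverses map null sets to null sets.

Let $f^{(j)}$ be the solution \eqref{phase} for $\sigma_j$ with
$\alpha=k=1$. Proposition \ref{transport} shows that
\[
G=f^{(1)}\circ\Phi_1^{-1}=f^{(2)}\circ\Phi_2^{-1}
\]
is one and the same function. By Lemma \ref{reg} and \eqref{phase}, for
almost every $\zeta\in\C$ and for $j=1,2$, the maps $\Phi_j$ and $f^{(j)}$
are differentiable at $z_j=\Phi_j^{-1}(\zeta)$, have positive Jacobians
there, and satisfy \eqref{iso} and \eqref{CR}, respectively, at that point.
Then $G$ is differentiable at $\zeta$ and $\nabla\re G(\zeta)\ne0$.

Put $M_j=D\Phi_j(z_j)$. The chain rule turns \eqref{CR} into
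\[
M_j^t\,\nabla\im G(\zeta)=*\,\sigma_j(z_j)M_j^t\,\nabla\re G(\zeta).
\]
Using the identity $M_j^t*M_j=(\det M_j)\,*$ and \eqref{isopush}, we get
\[
\nabla\im G(\zeta)=\gamma_j(z_j)*\nabla\re G(\zeta),\qquad j=1,2 .
\]
Hence $\gamma_1(z_1)=\gamma_2(z_2)$. By \eqref{isopush} again,
\[
\frac{M_1\sigma_1(z_1)M_1^t}{\det M_1}
=\frac{M_2\sigma_2(z_2)M_2^t}{\det M_2}.
\]
As $z_1=F(z_2)$ and $DF(z_2)=M_1^{-1}M_2$, this is the equality
$\sigma_1=F_*\sigma_2$ at $z_1$. It therefore holds almost everywhere.

If both conductivities are isotropic, then $\Phi_1=\Phi_2=\mathrm{id}$.
Thus $F=\mathrm{id}$ and $\sigma_1=\sigma_2$ a.e.
\end{proof}

\appendix

\section{Regularity of principal maps}

We use the following two results. If $\varphi\in W^{1,1}_{loc}(\C)$ is a
homeomorphism of $\C$ with $|D\varphi|^2\le KJ_\varphi$ and
$K\in L^1_{loc}(\C)$, then $\varphi^{-1}\in W^{1,2}_{loc}(\C)$; see Hencl
and Koskela \cite{HK} or \cite[Thm.\ 21.1.4]{AIM}. A planar homeomorphism
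of class $W^{1,2}_{loc}$ maps null sets to null sets; see
\cite[Thm.\ 3.3.7]{AIM}.

The facts in the next lemma are known; for (iii) compare \cite{KKMOZ}. We
include the short proofs.

\begin{lemma}\label{reg}
Let $\varphi$ be a principal map.
\begin{enumerate}
\item[(i)] We have $\varphi^{-1}\in W^{1,2}_{loc}(\C)$, the map
$\varphi^{-1}$ takes null sets to null sets, and $J_\varphi>0$ a.e.
\item[(ii)] If $h\in W^{1,2}_{loc}(\C)$ is continuous, then
$h\circ\varphi\in\W(\C)$ and $D(h\circ\varphi)=(Dh\circ\varphi)D\varphi$
a.e., for any Borel representative of $Dh$.
\item[(iii)] The map $\varphi$ takes null sets to null sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two claims are the results just quoted. The set where
$\varphi$ is differentiable and $J_\varphi=0$ has a null image by the area
formula. Hence it is itself a null set.

(ii) Let $h_\e$ be the mollifications of $h$, and let $B$ be a disc. Then
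$h_\e\circ\varphi\to h\circ\varphi$ uniformly in $B$, and by \eqref{area}
\[
\|D(h_\e\circ\varphi)-(Dh\circ\varphi)D\varphi\|_{L^2_K(B)}
\le\|Dh_\e-Dh\|_{L^2(\varphi(B))}\to0 .
\]
By \eqref{CS}, the derivatives also converge in $L^1(B)$.

(iii) Let $E$ be a bounded Borel null set, and let $h$ be the Cauchy
transform of $\chi_{\varphi(E)}$. Then $h$ is continuous,
$h\in W^{1,2}_{loc}(\C)$, and $\dbar h=\chi_{\varphi(E)}$. Since
$(\dbar h)\circ\varphi=\chi_E=0$ a.e., part (ii) shows that
$h\circ\varphi\in\W(\C)$ solves the same Beltrami equation as $\varphi$. By
Theorem \ref{IM}, $h$ is holomorphic. Hence $\varphi(E)$ is a null set.
\end{proof}

\end{document}
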